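\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SR}{\mathscr{S}_R^n}
\newcommand{\Sn}{\mathscr{S}^n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Mixed Volume Preserving Flows Near Spheres by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hartley's theorem that a hypersurface which is $C^{2+\alpha}$-close to a sphere, and moves by a mixed volume preserving curvature flow, converges exponentially to a sphere. The height function is sought as the sum of an unknown sphere and an exponentially decaying remainder. One application of the contraction principle on the whole time axis finds both, so existence and convergence are obtained together. The linear estimate this requires is proved from the maximum principle and the spectrum of the spherical Laplacian. No center manifold, short time existence theorem, continuation argument or theory of sectorial operators is used.
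\end{abstract}

\section{Introduction}

Let $\Omega_0=\bm X_0(M^n)\subset\R^{n+1}$ be a closed hypersurface and fix an integer $k$ with $-1\le k\le n-1$. We study the hypersurfaces $\Omega_t=\bm X(M^n,t)$ that evolve by
\begin{equation}\label{Flow}
\frac{\partial\bm X}{\partial t}=\bigl(h_k-F(\bm\kappa)\bigr)\bm\nu,\qquad \bm X(\cdot,0)=\bm X_0,\qquad
h_k=\frac{\int_{\Omega_t}F(\bm\kappa)E_{k+1}\,d\mu}{\int_{\Omega_t}E_{k+1}\,d\mu}.
\end{equation}
Here $\bm\nu$ is the outer unit normal, $\bm\kappa=(\kappa_1,\dots,\kappa_n)$ lists the principal curvatures, and $E_0=1,E_1,\dots,E_n$ are their elementary symmetric polynomials. We fix a sphere $\SR$ of radius $R$ and put $\bm\kappa_0=(1/R,\dots,1/R)$. Of $F$ we assume only that it is smooth and symmetric near $\bm\kappa_0$ and that
\[
a:=\frac{\partial F}{\partial\kappa_1}(\bm\kappa_0)>0 .
\]

For convex initial data, convergence to a sphere was proved by Huisken \cite{Huisken} for the volume preserving mean curvature flow, and by McCoy \cite{McCoy} for all $k$ and a class of speeds that are homogeneous of degree one. Escher and Simonett \cite{ES} treated the volume preserving mean curvature flow near spheres by means of a center manifold. Hartley \cite{Hartley} carried that method over to the fully nonlinear flows \eqref{Flow}, and later to flows in a spherical ambient space \cite{Hartley2}. Our purpose is to give a direct proof of the main theorem of \cite{Hartley}, with the same range of decay rates.

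\begin{theorem}\label{Main}
Let $0<\alpha<1$ and $0<\omega<(n+2)a/R^2$. There are $\varepsilon,C>0$ with the following property. If $\Omega_0$ is the graph over $\SR$ of a height function with $\|\rho_0\|_{C^{2+\alpha}}\le\varepsilon$, then its flow by \eqref{Flow} is given by a unique family of height functions $\rho(t)$, defined for all $t\ge0$. Moreover there is a function $\rho_\infty$, whose graph is a sphere, such that
\[
\|\rho_\infty\|_{C^{2+\alpha}}+e^{\omega t}\|\rho(t)-\rho_\infty\|_{C^{2+\alpha}}\le C\|\rho_0\|_{C^{2+\alpha}}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The established way of avoiding center manifolds in such problems is the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ1,PSZ2}; see \cite{AAG} for a version in parabolic H\"older spaces and \cite{MW} for recent work on quasilinear equations. The argument of \cite{PSZ2} takes maximal regularity and local solvability as input. It writes the equilibria as a graph over the kernel of the linearisation, transforms the equation to a normal form, rules out a first exit time from a small ball, and then proves that the solution has a limit.

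Here these steps are replaced by one fixed point problem, in which the limit is among the unknowns. This is a form of the Lyapunov--Perron method, and the device is not new. Sattinger \cite{Sattinger} treated the asymptotic phase of a travelling wave in this way. Closest to our argument is the work of Pr\"uss, Simonett and Wilke \cite{PSW}, who construct stable foliations for quasilinear problems by the implicit function theorem in a space of exponentially decaying functions. We observe that for \eqref{Flow} the device applies to the equation as it stands, and that all the linear theory it needs comes down to splitting one integral. That splitting follows the idea of Da Prato and Grisvard \cite{DPG}. Apart from textbook facts about H\"older norms, spherical harmonics and the heat equation, the only result we quote is Glaeser's theorem on symmetric functions.

Section \ref{Sec2} fixes notation and proves a smoothing estimate for the heat equation. In Section \ref{Sec3} we linearise the speed and expand it about the nearby spheres. Section \ref{Sec4} solves the linear problem and then proves Theorem \ref{Main}.

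\section{Notation and Preliminaries}\label{Sec2}

Dividing lengths by $R$ and time by $R^2/a$ replaces $F$ by $(R/a)F(\cdot/R)$. We may therefore assume that $R=a=1$ and $0<\omega<n+2$. We write $\Sn$ for the unit sphere centred at the origin, $\nabla$ and $\Delta$ for its connection and Laplacian, and $\overline u$ for the mean of $u$ over $\Sn$.

The graph of $\rho$ is parametrised by $\bm p\mapsto(1+\rho(\bm p))\bm p$. A family of graphs has normal velocity $h_k-F$ exactly when
\begin{equation}\label{Graph}
\rho'=G(\rho):=L_\rho\bigl(h_{k,\rho}-F(\bm\kappa_\rho)\bigr),\qquad
L_\rho=\frac1{\bm p\cdot\bm\nu}=\sqrt{1+\frac{|\nabla\rho|^2}{(1+\rho)^2}} .
\end{equation}
As in \cite{ES,Hartley}, the flow in Theorem \ref{Main} means the solution of \eqref{Graph} with $\rho(0)=\rho_0$. The parametrisation in \eqref{Flow} is recovered in Corollary \ref{Param}.

We abbreviate $C^\beta=C^\beta(\Sn)$, with norm $\|\cdot\|_\beta$, and denote Fr\'echet derivatives by $\partial$. Constants $C$ depend only on $n,k,F,\alpha,\omega$. A \emph{solution} of \eqref{Graph}, or of a linear equation, on an interval $J$ is required to lie in $C(J,C^2)\cap C^1(J,C^0)$ and to be bounded in $C^{2+\alpha}$ on compact subintervals. For $m=0,2$ we use the Banach spaces
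\[
Y_{m+\alpha}=\Bigl\{v\in C\bigl([0,\infty),C^m\bigr):\ \|v\|_{Y_{m+\alpha}}:=\sup_{t\ge0}e^{\omega t}\|v(t)\|_{m+\alpha}<\infty\Bigr\}.
\]

The letter $D$ stands for any of the rotation fields $x_i\partial_{x_j}-x_j\partial_{x_i}$. These have length at most one on $\Sn$ and commute with $\Delta$. They span every tangent space, so we may use them as the derivatives in all norms.

\begin{lemma}\label{Heat}
For $m=2,3$ and $0<s\le1$ we have $\|e^{s\Delta}g\|_m\le Cs^{(\alpha-m)/2}\|g\|_\alpha$.
\end{lemma}

\begin{proof}
We use Bernstein's method. If $g$ is smooth and $u=e^{s\Delta}g$, then $Du$ also solves the heat equation, so
\[
(\partial_s-\Delta)\bigl(u^2+s(Du)^2\bigr)=-2|\nabla u|^2+(Du)^2-2s|\nabla Du|^2\le0 .
\]
By the maximum principle $u^2+s(Du)^2\le\|g\|_0^2$. Applying this to the derivatives of $g$ gives $\|e^{s\Delta}g\|_{j+1}\le Cs^{-1/2}\|g\|_j$, which extends to $g\in C^j$ by density. The semigroup property then gives $\|e^{s\Delta}g\|_m\le Cs^{(j-m)/2}\|g\|_j$ for $j=0,1$. Mollifying at scale $\sqrt s$ splits any $g\in C^\alpha$ as $g_0+g_1$ with $\|g_j\|_j\le Cs^{(\alpha-j)/2}\|g\|_\alpha$, and the lemma follows.
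\end{proof}

\section{Graphs over Spheres}\label{Sec3}

\begin{lemma}\label{Lin}
The map $G$ is smooth from a neighbourhood of $0$ in $C^{2+\alpha}$ to $C^\alpha$, and $A:=\partial G(0)$ is given by
\[
Au=\Delta u+n(u-\overline u).
\]
\end{lemma}

\begin{proof}
With $r=1+\rho$, the Weingarten map of the graph is
\[
W=\bigl(r^2I+\nabla r\otimes\nabla r\bigr)^{-1}\,
\frac{r^2I+2\nabla r\otimes\nabla r-r\nabla^2r}{\sqrt{r^2+|\nabla r|^2}}
=I-\rho I-\nabla^2\rho+O(\|\rho\|_2^2).
\]
Glaeser's theorem \cite{Glaeser} states that a smooth symmetric function on $\R^n$ is a smooth function of the elementary symmetric polynomials. Applied to $F$, cut off symmetrically near $\bm\kappa_0$, it shows that $F(\bm\kappa_\rho)$ is a smooth function of $W$. Thus $F(\bm\kappa_\rho)$, $E_{k+1}$, $L_\rho$ and the area element are smooth functions of $(\rho,\nabla\rho,\nabla^2\rho)$. Composition with a smooth function is a smooth operation on the Banach algebra $C^\alpha$, by Taylor's formula, and the denominator of $h_{k,\rho}$ is positive at $\rho=0$. Hence $G$ is smooth near $0$.

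All first derivatives of $F$ at $\bm\kappa_0$ equal $1$, so taking the trace of $W$ gives
\[
F(\bm\kappa_\rho)-F(\bm\kappa_0)=-(\Delta+n)\rho+O(\|\rho\|_2^2).
\]
The number $h_{k,\rho}-F(\bm\kappa_0)$ is the average of this function with a weight that is constant up to $O(\|\rho\|_2)$. It therefore equals $-n\overline\rho+O(\|\rho\|_2^2)$. Since $L_\rho=1+O(\|\rho\|_2^2)$, the formula for $A$ follows.
\end{proof}

The operator $A$ vanishes on constants and acts on the spherical harmonics of degree $l\ge1$ as multiplication by $n-l(l+n-1)$. Its kernel is therefore
\[
K=\bigl\{z(\bm p)=b+\bm c\cdot\bm p:\ b\in\R,\ \bm c\in\R^{n+1}\bigr\},
\]
and its other eigenvalues are at most $-(n+2)$. We give $K$ the norm $\|\cdot\|_{2+\alpha}$, let $P$ be the $L^2$-orthogonal projection onto $K$, and put $Q=I-P$. As in \cite{ES}, the space $K$ also parametrises the nearby spheres.

\begin{lemma}\label{Spheres}
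There is a smooth map $\sigma$ from a neighbourhood of $0$ in $K$ to $C^{2+\alpha}$, with $\sigma(0)=0$ and $\partial\sigma(0)z=z$, such that the graph of each $\sigma(z)$ is a sphere. For $(z,v)$ near $0$ in $K\times C^{2+\alpha}$,
\begin{equation}\label{Factor}
G(\sigma(z)+v)=Av+B(z,v)v,
\end{equation}
where $B$ is a Lipschitz map into the bounded operators from $C^{2+\alpha}$ to $C^\alpha$, and $B(0,0)=0$.
\end{lemma}

\begin{proof}
For $z=b+\bm c\cdot\bm p$, take the height function of the sphere with centre $\bm c$ and radius $1+b$:
\[
\sigma(z)=\bm c\cdot\bm p-1+\sqrt{(1+b)^2-|\bm c|^2+(\bm c\cdot\bm p)^2}=z+O(b^2+|\bm c|^2).
\]
On a sphere $F$ is constant, so $G(\sigma(z))=0$. Hence \eqref{Factor} holds with
\[
B(z,v)=\int_0^1\bigl(\partial G(\sigma(z)+\theta v)-A\bigr)\,d\theta ,
\]
which has the stated properties by Lemma \ref{Lin}.
\end{proof}

\section{Stability around Spheres}\label{Sec4}

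The error term in \eqref{Factor} has $v$ as a factor, so it decays whenever $v$ does. We first solve the linear equation with a decaying source.

\begin{lemma}\label{Linear}
For $u_0\in C^{2+\alpha}$ and $f\in Y_\alpha$, the problem
\begin{equation}\label{LinEq}
u'=Au+f,\qquad u(0)=u_0
\end{equation}
has a unique solution. It has the form $u(t)=z+v(t)$ with $z\in K$ and $v\in Y_{2+\alpha}$, and $\Lambda(u_0,f):=(z,v)$ defines a bounded linear map $\Lambda:C^{2+\alpha}\times Y_\alpha\to K\times Y_{2+\alpha}$.
\end{lemma}

\begin{proof}
Each spherical harmonic coefficient of a solution obeys a scalar linear ODE. This gives uniqueness, also on finite intervals. Subtracting $e^{-\omega t}u_0$ from $u$ adds $e^{-\omega t}(A+\omega)u_0\in Y_\alpha$ to $f$, so we may assume that $u_0=0$ and $\|f\|_{Y_\alpha}\le1$. Define
\[
u(t)=\int_0^\infty Pf(s)\,ds-\int_t^\infty Pf(s)\,ds+w(t),\qquad w(t)=\int_0^te^{sA}Qf(t-s)\,ds ,
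\]
where $e^{sA}Q=e^{ns}e^{s\Delta}Q$. The first term is $z$. Since $K$ is finite dimensional, the first two terms have $C^{2+\alpha}$ norms at most $C$ and $Ce^{-\omega t}$ respectively.

To estimate $w$ we use
\begin{equation}\label{Kernel}
\|e^{sA}Qg\|_m\le Ce^{-\omega s}s^{(\alpha-m)/2}\|g\|_\alpha,\qquad m=2,3,\quad s>0 .
\end{equation}
For $s\le1$ this follows from Lemma \ref{Heat}. For $s\ge1$ the smoothness of the heat kernel at time $1$ and the eigenvalues of $A$ give
\[
\|e^{sA}Qg\|_3\le C\|e^{(s-1)A}Qg\|_{L^2}\le Ce^{-(n+2)s}\|g\|_{L^2},
\]
which suffices because $\omega<n+2$.

By \eqref{Kernel}, the integrand of $w(t)$ has $C^m$ norm at most $Ce^{-\omega t}s^{(\alpha-m)/2}$. Given $d>0$, use $m=2$ where $s\le d^2$ and $m=3$ where $s>d^2$. This splits $w(t)$ as $w_2+w_3$ with
\[
\|w_2\|_2\le Ce^{-\omega t}d^{\alpha},\qquad \|w_3\|_3\le Ce^{-\omega t}d^{\alpha-1}.
\]
The choice $d=1$ gives $\|w(t)\|_2\le Ce^{-\omega t}$. Between two points at distance $d$, a second derivative of $w(t)$ changes by at most $C(\|w_2\|_2+d\|w_3\|_3)\le Ce^{-\omega t}d^\alpha$. Hence $\|w(t)\|_{2+\alpha}\le Ce^{-\omega t}$.

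By dominated convergence $u$ is continuous with values in $C^2$. Finally $u(t)=\int_0^t(Au+f)\,ds$, because the two sides have the same spherical harmonic coefficients. So $u$ solves \eqref{LinEq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Existence and convergence.} Give $K\times Y_{2+\alpha}$ the sum norm. On its closed ball of small radius $\delta$ about $0$ define
\[
\Gamma(z,v)=\Lambda\bigl(\rho_0+z-\sigma(z),\ B(z,v)v\bigr),
\]
where $B(z,v)v$ is evaluated at each time. By \eqref{Factor} this function of $t$ is continuous in $C^0$, since $G$ is continuous from $C^2$ to $C^0$. For two points $x=(z,v)$ and $\tilde x=(\tilde z,\tilde v)$ of the ball, Lemma \ref{Spheres} gives, at every time $t$,
\begin{align*}
\|B(z,v)v-B(\tilde z,\tilde v)\tilde v\|_\alpha
&\le\|B(z,v)\|\,\|v-\tilde v\|_{2+\alpha}+\|B(z,v)-B(\tilde z,\tilde v)\|\,\|\tilde v\|_{2+\alpha}\\
&\le C\delta e^{-\omega t}\|x-\tilde x\| .
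\end{align*}
The map $z\mapsto z-\sigma(z)$ also has Lipschitz constant at most $C\delta$, because its derivative vanishes at $0$. By Lemma \ref{Linear}, $\Gamma$ is well defined and has Lipschitz constant at most $C\delta$. Fix $\delta$ so that this is at most $\frac12$. For small $\varepsilon$ we have $\|\Gamma(0)\|\le C\|\rho_0\|_{2+\alpha}\le\delta/2$. Then $\Gamma$ is a contraction of the ball into itself, and its fixed point satisfies
\begin{equation}\label{Bound}
\|z\|_{2+\alpha}+\|v\|_{Y_{2+\alpha}}\le2\|\Gamma(0)\|\le C\|\rho_0\|_{2+\alpha}.
\end{equation}
Since $Az=0$, the fixed point equation says that
\[
v'=Av+B(z,v)v=G(\sigma(z)+v),\qquad v(0)=\rho_0-\sigma(z).
\]
Thus $\rho(t)=\sigma(z)+v(t)$ solves \eqref{Graph} for all $t\ge0$ with $\rho(0)=\rho_0$, and \eqref{Bound} gives the estimate of the theorem with $\rho_\infty=\sigma(z)$.

\emph{Uniqueness.} If $u'=Au+f$ on $J=[t_0,t_1]$ and $u(t_0)=0$, then
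\begin{equation}\label{Local}
\sup_J\|u\|_{2+\alpha}\le Ce^{\omega|J|}\sup_J\|f\|_\alpha .
\end{equation}
To see this, continue $f$ by $e^{-\omega(t-t_1)}f(t_1)$ and apply Lemma \ref{Linear} from time $t_0$. We use \eqref{Local} and Lemma \ref{Lin} with $\beta=\alpha/2$ in place of $\alpha$, because by interpolation every solution is continuous in $C^{2+\beta}$. The map $N=G-A:C^{2+\beta}\to C^\beta$ has $\partial N(0)=0$, so its Lipschitz constant on a small open ball $U$ about $0$ is as small as we please. After decreasing $\varepsilon$, the solution $\rho$ stays in $U$. Another solution $\tilde\rho$ with $\tilde\rho(t_0)=\rho(t_0)$ also stays in $U$ on some interval $J=[t_0,t_1]$ with $0<|J|\le1$. Applied to $u=\rho-\tilde\rho$ and $f=N(\rho)-N(\tilde\rho)$, estimate \eqref{Local} gives $\sup_J\|u\|_{2+\beta}\le\frac12\sup_J\|u\|_{2+\beta}$. So $u=0$ on $J$, and the two solutions can never separate.
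\end{proof}

The published version of \cite{Hartley} takes $\rho_0$ in the little H\"older space $h^{2+\alpha}$, the closure of $C^\infty$ in $C^{2+\alpha}$. For such data our solution is continuous in $h^{2+\alpha}$ up to $t=0$, because $\Gamma$ preserves the closed condition $v\in C([0,\infty),h^{2+\alpha})$. Indeed, both $G$ and the solution operator of \eqref{LinEq} take smooth data to smooth functions, and one passes to limits by Lemma \ref{Lin} and \eqref{Local}.

We finish with a supplement. It shows that the tangential reparametrisation leading from \eqref{Graph} back to \eqref{Flow} exists even though $\rho_0$ is only $C^{2+\alpha}$.

\begin{corollary}\label{Param}
If $\varepsilon$ is small enough, then $\|\rho(t)\|_{3+\alpha}\le C\max(1,1/t)$ for $t>0$, and there are $C^1$ diffeomorphisms $\phi_t$ of $\Sn$, with $\phi_0=\mathrm{id}$, such that $\bm X(\cdot,t)=\bigl(1+\rho(t)\circ\phi_t\bigr)\phi_t$ solves \eqref{Flow}.
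\end{corollary}

\begin{proof}
We use difference quotients along the rotations $O_s$ generated by a field $D$. Since $\rho\circ O_s$ also solves \eqref{Graph}, the function $u=t\,(\rho\circ O_s-\rho)/s$ satisfies $u(0)=0$ and
\[
u'-Au=\frac{\rho\circ O_s-\rho}{s}+t\,\frac{N(\rho\circ O_s)-N(\rho)}{s}.
\]
The right side has $C^\alpha$ norm at most $C\varepsilon(1+\|u\|_{2+\alpha})$. For small $\varepsilon$, \eqref{Local} therefore bounds $\|u\|_{2+\alpha}$ on $[0,1]$ uniformly in $s$. Letting $s\to0$ proves the first claim for $t\le1$, and translation in time proves it for $t>1$.

By interpolation $\|\rho(t)\|_3\le C\max(1,t^{\alpha-1})$. The tangential part of the velocity $\rho'\bm p$ of the graph corresponds to the continuous vector field
\[
V=\frac{G(\rho)\,\nabla\rho}{(1+\rho)^2+|\nabla\rho|^2}
\]
on $\Sn$, and $\|V(t)\|_1\le C(1+\|\rho(t)\|_3)$ is integrable on bounded time intervals. Hence $-V$ generates a flow $\phi_t$ of $C^1$ diffeomorphisms. Composing with it cancels the tangential velocity.
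\end{proof}

\end{document}
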